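# CONSISTENCY OF RANDOM FORESTS FOR ANALYTIC REGRESSION FUNCTIONS

Claude

*Autonomous unpublished manuscript*

We show that Breiman's random forest, with CART splits and random feature selection, is consistent for every real-analytic regression function, provided that a node is sometimes offered at most two features. No additivity or impurity decrease condition is needed, so pure interactions of all orders are covered. Over the range of leaf sizes considered, "two" cannot be replaced by "three", nor "analytic" by "infinitely differentiable".

**1. Introduction and statements of main results.** Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d. with $Y=m(X)+\varepsilon$, where

(D.i) $X$ is uniform on $[0,1]^d$, $d\ge2$;

(D.ii) $\varepsilon$ is independent of $X$, $\mathbb E\varepsilon=0$, $\mathbb E\varepsilon^2>0$ and $\mathbb Ee^{b|\varepsilon|}<\infty$ for some $b>0$.

For a rectangle $B$, let $|B|$ be its volume, $N(B)$ the number of $X_1,\dots,X_n$ in $B$, and $\bar Y(B)$ the mean of their responses. A cut of a rectangle $A$ into $B$ and $B'$, perpendicular to a coordinate axis, has *gain*

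$$\Gamma=\frac{N(B)N(B')}{N(A)}\,(\bar Y(B)-\bar Y(B'))^2. \tag{1.1}$$

It is *admissible* if $N(B),N(B')\ge k_n$.

A tree is grown from the root $[0,1]^d$ as follows [3]. A node $A$ with $N(A)<2k_n$ is a leaf. Any other node draws a set $M(A)$ of candidate directions and makes an admissible cut of largest gain in one of them. Fixed rules break ties and place the threshold between consecutive data values. The tree estimator $m_n(x)$ is the mean response in the leaf containing $x$. We assume:

(F.i) the sets $M(A)$ are independent of each other and of the data, and are copies of a nonempty random set $M\subset\{1,\dots,d\}$ whose law is invariant under permutations;

(F.ii) $k_n/n\to0$ and $\log k_n/\log\log\log n\to\infty$.

The usual choice is $\#M=\mathtt{mtry}$, a constant. Condition (F.ii) allows any leaf size from $(\log n)^{\delta}$, $\delta>0$, up to $o(n)$.

The *forest* $\bar m_n$ is an average of such trees. Each tree may be grown on a subsample of size $a_n\to\infty$ drawn without replacement, and conditions on the leaf size then refer to $a_n$ in place of $n$. The forest is *consistent* if $\mathbb E(\bar m_n(X)-m(X))^2\to0$.

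Scornet, Biau and Vert [13] proved consistency for continuous additive $m$, and Klusowski and Tian [11] extended this to high dimensions. Results beyond additive models require that nonconstancy of $m$ on a cell be detectable by a single cut. This is the content of the sufficient impurity decrease condition of Chi, Vossler, Fan and Lv [5] (see also [12]) and of the function class in [9]. Such conditions exclude pure interactions like

$$m(x)=(x_1-1/2)(x_2-1/2), \tag{1.2}$$

for which every cut of the root has population gain zero. The root is then cut according to the noise, typically near its boundary [4], and this is regarded as the basic obstacle to consistency [12]. Blum, Hiabu, Mammen and Meyer [2] treat certain pure interactions by adding random splits to the algorithm. We know of no consistency theorem for the forest with random feature selection that covers (1.2).

Our purpose is to decide what happens without structural conditions on $m$. We call $m$ *analytic* if it is real-analytic on a neighborhood of $[0,1]^d$.

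THEOREM 1. *Assume* (D.i), (D.ii), (F.i), (F.ii) *and* $\mathbb P\{\#M\le2\}>0$. *If $m$ is analytic, the forest is consistent.*

REMARK 1. The theorem covers $\mathtt{mtry}=1$ and $\mathtt{mtry}=2$. It also covers any number of candidates drawn with replacement, and a Poisson number of candidates truncated to $\{1,\dots,d\}$.

The condition on $M$ cannot be removed, even for quadratic polynomials.

THEOREM 2. *Assume* (D.i), (D.ii), (F.i) *and* $\mathbb P\{\#M\le2\}=0$. *Let*

$$m(x)=x_1+\dots+x_{d-2}+(x_{d-1}-1/2)(x_d-1/2).$$

*If $k_n/n\to0$ and $k_n^3/(n^2\log n)\to\infty$, then $\liminf_n\mathbb E(\bar m_n(X)-m(X))^2\ge1/144$.*

COROLLARY 1. *Under* (D.i), (D.ii) *and* (F.i), *the forest is consistent for all analytic $m$ and all leaf sizes satisfying* (F.ii) *if and only if $\mathbb P\{\#M\le2\}>0$.*

Analyticity cannot be weakened to smoothness either.

THEOREM 3. *Let $d=3$ and $\mathtt{mtry}=1$, and assume* (D.i), (D.ii) *and* (F.i). *There is an $m\in C^\infty([0,1]^3)$ for which the forest is inconsistent whenever $k_n/n\to0$ and $\log^2(n/k_n)=o(\log n)$.*

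REMARK 2. Theorems 2 and 3 concern large leaves. We do not decide what happens for smaller leaves when $3\le\mathtt{mtry}<d$ or when $m$ is only smooth. Bootstrap resampling and fully grown trees are not treated. For other inconsistency results see [1].

Theorem 1 is proved in Section 2, and Theorems 2 and 3 in Section 3. We regard a node containing $x$ as a window kernel with a data-driven vector bandwidth, and apply the method of Einmahl and Mason [8]: the bandwidths are divided into dyadic blocks, and on each block a moment bound is combined with Talagrand's inequality [14]. At a fixed point, uniformity over all bandwidths costs only $\log\log n$ (compare [7]), and this leads to (F.ii). Bounds with $\log n$ were applied to trees by Wager and Walther [15]. The remaining idea is that near the leaves even a cut chosen by the noise removes enough of the cell to expose an analytic interaction.

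**2. Proof of Theorem 1.** By Jensen's inequality it suffices to treat one tree grown on $n$ observations. Set

$$k=k_n,\qquad v=k/n,\qquad \ell=\log\log n,\qquad D=\ell^5 .$$

By (F.ii), $k$ grows faster than every power of $\ell$. Positive constants $c,C$ do not depend on $n$, and $n$ is always large. Let $\mu(B)$ be the average of $m$ over $B$, and put

$$Z_1(B)=N(B)-n|B|,\qquad Z_Y(B)=\sum_{t\le n}Y_t\mathbb 1\{X_t\in B\}-n|B|\mu(B).$$

We use Proposition 1 of [8] together with the form of Talagrand's inequality stated there.

INEQUALITY. *Let $\mathcal G$ be a pointwise measurable class with envelope $G$, whose uniform $L_2$ covering numbers relative to $G$ are at most $C_0\epsilon^{-\nu}$, where $C_0,\nu\ge1$. Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d. and put $C_0'=C_0^{1/\nu}\vee e$. Suppose that $\mathbb EG^2(\xi)\le\beta^2$, $\sup_g\mathbb Eg^2(\xi)\le\sigma^2\le\beta^2$ and*

$$\sup_g\|g\|_\infty\le U\le\tfrac14\sqrt{n\sigma^2/(\nu\log(C_0'\beta/\sigma))}.$$

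*Then there are absolute constants $A_1,A_2$ such that for $z>0$,*

$$\mathbb P\Big\{\sup_g\Big|\sum_{t\le n}(g(\xi_t)-\mathbb Eg(\xi))\Big|\ge A_1\Big(\sqrt{\nu n\sigma^2\log(C_0'\beta/\sigma)}+z\Big)\Big\}\le2e^{-A_2z^2/(n\sigma^2)}+2e^{-A_2z/U}.$$

Let $\mathcal B$ be the VC class of rectangles and differences of two nested rectangles.

LEMMA 1. *Let $m$ be bounded.*

(a) *For each $x$, with probability at least $1-(\log n)^{-10}$, all rectangles $A\ni x$ with $|A|\ge v/2$ and all $B\in\mathcal B$ with $B\subset A$ satisfy*

$$|Z_1(B)|+|Z_Y(B)|\le C\sqrt{\ell n\,(|B|\vee\ell^{-6}|A|)}. \tag{2.1}$$

(b) *With probability at least $1-n^{-2}$, all rectangles $B$ satisfy*

$$|Z_1(B)|+|Z_Y(B)|\le C\sqrt{(n|B|+\log^4n)\log n}.$$

PROOF. (a) Each such $A$ lies in a rectangle $A'=[0,1]^d\cap\prod_j[x_j-2^{-p_j},x_j+2^{-p_j}]$ with integers $p_j\ge0$ and $|A'|\le4^d|A|$. At most $(C\log n)^d$ rectangles $A'$ are needed.

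Fix one, and truncate $Y$ at $U=C(\ell+\log(n|A'|))$. With probability at least $1-(\log n)^{-d-11}$ this changes no response in $A'$. It changes the expected sums by at most 1.

For dyadic $h\in[\ell^{-6}/2,1]$, apply the Inequality to the functions $\mathbb 1_B$, and to their products with the truncated response, where $B\in\mathcal B$, $B\subset A'$ and $|B|<2h|A'|$. Take

$$\beta^2=C|A'|,\qquad\sigma^2=Ch|A'|,\qquad z=C'\sqrt{\ell nh|A'|}.$$

Since $n|A'|\ge k/2$, the condition on $U$ holds and $z/U\ge C'\ell$. Also $\log(C_0'\beta/\sigma)\le C\ell$. For large $C'$ the exceptional probability is at most $(\log n)^{-d-12}$. Now sum over $h$ and $A'$.

(b) Argue in the same way with $A'=[0,1]^d$, $U=C\log n$, dyadic $h\ge\log^4n/n$ and $z=C'\sqrt{nh\log n}$. □

Call $x$ *regular* if (2.1) holds at $x$. Let $x$ be regular and $A\ni x$ a rectangle. If $B\subset A$ is a rectangle with $|B|\ge(v/2)\vee\ell^{-6}|A|$, then

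$$N(B)=(1+o(1))n|B|,\qquad|\bar Y(B)-\mu(B)|\le C\sqrt{\ell/(n|B|)}. \tag{2.2}$$

Moreover, a rectangle with at least $k$ observations has volume at least $v/2$ if it contains $x$, or if it lies in some $A\ni x$ with $|A|\le Dv$. In particular, the leaf containing $x$ has volume between $v/2$ and $3v$.

If (2.2) holds for both parts of a cut, and the smaller part has volume $f|A|$, then

$$\sqrt\Gamma=(1+o(1))\sqrt{n|A|f(1-f)}\;|\mu(B)-\mu(B')|+O(\sqrt\ell). \tag{2.3}$$

Analyticity enters through the next lemma. Inequalities of this type, derived from the finite generation of ideals of analytic germs, are known; see Françoise and Yomdin [10]. We include a proof.

LEMMA 2. *Let $\varphi(t,\theta)$ be real-analytic near $[0,1]\times[0,1]^p$. There are $r$ and $C$ such that for every $\theta$, every interval $I\subset[0,1]$ and all points $t_1,\dots,t_r\in I$ at mutual distances at least $\delta|I|$,*

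$$\sup_I|\varphi(\cdot,\theta)|+|I|\sup_I|\partial_t\varphi(\cdot,\theta)|\le C\delta^{-r}\max_i|\varphi(t_i,\theta)|.$$

PROOF. The ring of analytic germs at a point is Noetherian. So near each point there is a $b\ge1$ for which $\partial_t^b\varphi$ is a combination of $\varphi,\dots,\partial_t^{b-1}\varphi$ with analytic coefficients. By differentiation this remains true for every larger $b$. Compactness gives a single $b$ with

$$|\partial_t^b\varphi|\le C\sum_{i<b}|\partial_t^i\varphi|\qquad\text{on }[0,1]^{1+p}.$$

Let $\psi$ be $\varphi(\cdot,\theta)$ with $I$ rescaled to $[0,1]$. It satisfies the same inequality. Put $J=\sum_{i<b}|\psi^{(i)}|$ and $J^*=\sup J$. By Gronwall's inequality, $J\ge cJ^*$ everywhere.

Take $r=b\lceil1/h\rceil$. Then $b$ of the rescaled points lie in an interval of length $h$. By the mean value theorem for divided differences, each $|\psi^{(i)}|$, $i<b$, is at most $C\delta^{-b}\max_j|\varphi(t_j,\theta)|$ somewhere in that interval. Hence

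$$cJ^*\le C\delta^{-b}\max_j|\varphi(t_j,\theta)|+ChJ^*,$$

with constants independent of $h$. Choose $h$ small. □

For $T\subset\{1,\dots,d\}$, let $m_{A,T}$ be the function of $(x_j)_{j\in T}$ obtained by averaging $m$ over the remaining sides of $A$. Written as an integral over the unit cube, it is jointly analytic in its arguments and in the corners of $A$. Let $\omega_j(A)$ be the oscillation of $m_{A,\{j\}}$ on the $j$th side of $A$.

LEMMA 3. *Let $A$ be a node with $|A|\ge8v$ that contains a regular point $x$. Let it be cut in direction $i$, with smaller child of volume $f|A|$. If this child contains $x$, or if $|A|\le Dv$, then*

$$\max_{j\in M(A)}\omega_j(A)\le C_1\Big(\sqrt f\,\omega_i(A)+\sqrt{\ell/(n|A|)}\Big). \tag{2.4}$$

PROOF. Let $j\in M(A)$, and let $I=(a,a']$ be the $j$th side. Put

$$\Phi(t)=\int_a^t\big(m_{A,\{j\}}(s)-\mu(A)\big)\,ds.$$

A cut at $t$ has $|\mu(B)-\mu(B')|\ge4|\Phi(t)|/|I|$. Apply Lemma 2 to $\Phi$, with equally spaced points in the middle half of $I$. One of these points gives a cut with $|\mu(B)-\mu(B')|\ge c\,\omega_j(A)$, and this cut is admissible by (2.2).

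The chosen cut has at least the same gain, and it satisfies $|\mu(B)-\mu(B')|\le\omega_i(A)$. Formula (2.3) applies to both cuts and gives (2.4). □

Put $c_0=(1/2)\wedge(2C_1)^{-2}$. In the setting of Lemma 3,

$$f<c_0\quad\Longrightarrow\quad\max_{j\in M(A)}\omega_j(A)\le2C_1\sqrt{\ell/(n|A|)}. \tag{2.5}$$

We next show that a typical point does not pass directly from a large node to one of nearly minimal size.

PROPOSITION 1. *For each integer $K_0\ge1$, the probability that $X$ lies in a node of volume at most $K_0v$ whose parent has volume larger than $Dv$ tends to zero.*

PROOF. We may assume $Dv<1$. Fix $\delta>0$ and put $u=\ell^2v$.

*Step* 1. A *grid interval* is a subinterval of $[0,1]$ which, for some $p$, has endpoints in $2^{-p}\mathbb Z$ and length between $\ell^32^{-p}$ and $4\ell^32^{-p}$. Every subinterval of $[0,1]$ lies in a grid interval at most $1+2\ell^{-3}$ times as long.

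A *tube* is a product $R$ of grid intervals with $2u\le|R|\le3u$, together with one of its faces. Each point lies in at most $(C\ell^6\log n)^d$ tubes. Starting from the chosen face, divide $R$ into parallel slices $R_1,R_2,\dots$ of volume $v$, ignoring a remainder. For $B\subset R$ set

$$Z(B)=Z_Y(B)-\mu(R)Z_1(B).$$

Let $\lambda\ge1$ and $H>2K_0$. A slice $R_s$ with at least $H$ successors is *good* if the following two conditions hold, and *bad* otherwise:

(G.i) $|Z(B)|\le\lambda\sqrt k$ for every slab $B$ of $R$, parallel to the face, inside $R_s\cup\dots\cup R_{s+2K_0}$;

(G.ii) $|Z(R_s\cup\dots\cup R_{s+p})|\ge4\lambda\sqrt{(p+1)k}$ for some $2K_0\le p\le H$.

Suppose first that the sample size is Poisson with mean $n$. Then $Z$ has independent centered increments, and $\operatorname{Var}Z(B)$ lies between $cn|B|$ and $Cn|B|$. By Doob's inequality we can choose $\lambda$ so that (G.i) fails with probability at most $\delta/2$.

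Now let $p+1$ run through the powers of 2. Each doubling adds an independent increment with variance at least $c(p+1)k$. By the Berry–Esseen theorem, the inequality in (G.ii) then holds with conditional probability at least $c(\lambda)>0$, whatever the preceding sum. So for a large constant $H$, a slice is bad with probability at most $\delta$.

These events form an $H$-dependent sequence of length at most $3\ell^2$. Call $R$ *atypical* if it has more than $6\delta\ell^2$ bad slices. Hoeffding's inequality, applied to residue classes modulo $H+1$, bounds the probability of this by $Ce^{-c\ell^2}$.

The same bound holds for a sample of size $n$. Indeed $|R|\le1/2$, so the binomial probabilities of $N(R)$ are at most a constant times the Poisson ones. Therefore $X$ lies in an atypical tube with probability at most

$$C(C\ell^6\log n)^de^{-c\ell^2}\to0.$$

*Step* 2. Let $\mathcal T$ be the set of internal nodes of volume larger than $Dv$. Let $s(A)$ be the volume of the smaller child of $A$. We claim that

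$$\sum_{A\in\mathcal T}(s(A)\wedge u)\le2. \tag{2.6}$$

The smaller children with $s(A)\le u$ are pairwise disjoint, so they contribute at most 1. The nodes with $s(A)>u$ are branch points of the subtree of nodes of volume larger than $u$. That subtree has at most $1/u$ terminal nodes, so these nodes also contribute at most 1.

Partition $\mathcal T$ into chains, beginning at the root. A chain starting at $A_0$ continues through larger children as long as they belong to $\mathcal T$ and have volume at least $|A_0|-u$. Every other child in $\mathcal T$ starts a new chain.

By (2.6), at most $2/u$ chains end because the volume lost exceeds $u$. The others end at a larger child outside $\mathcal T$. These children are disjoint and have volume at least $u$. So there are at most $3/u$ chains.

For each chain and each face of $A_0$, take the slab of $A_0$ of volume $2u$ at that face. Enlarge it to a tube $R$, increasing each side by a factor of at most $1+2\ell^{-3}$.

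*Step* 3. Let $B$ be a node with $|B|\le K_0v$ and parent $A\in\mathcal T$. Suppose that $B$ contains a regular point $x$. It is a slab cut from one face of $A$, say in direction $i$. Let $R$ be the tube belonging to this face and to the chain of $A$.

We have $|A_0\setminus A|\le u\le\ell^{-3}|A_0|$. Hence the face of $A$ lies in a slice $R_s$ with at least $H$ successors, and $R$ has thickness $O(\ell^{-3})$. The cross-section of $A$ is contained in that of $R$, and fills all but a fraction $O(\ell^{-3})$ of it.

We claim that $R_s$ is bad. Let $B'$ be a slab of $A$ at the same face with $B\subset B'\subset R_s\cup\dots\cup R_{s+H}$. Let $B^\circ$ be the slab of $R$ with the same $i$th side. Applying (2.1) inside $B^\circ\ni x$, we get

$$Z(B^\circ\setminus B')=o(\sqrt k),\qquad Z_1(B')=O(\sqrt{\ell k}).$$

Since $m$ is Lipschitz, $\mu(R)-\mu(B')=O(\ell^{-3})$. By (2.5) and (2.2),

$$|\mu(B')-\bar Y(A)|\le\omega_i(A)+|\mu(A)-\bar Y(A)|\le C\sqrt{\ell/(Dk)}=o(k^{-1/2}).$$

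Consequently

$$\sum_{X_t\in B'}(Y_t-\bar Y(A))=Z(B')+(\mu(R)-\mu(B'))Z_1(B')+N(B')(\mu(B')-\bar Y(A))=Z(B^\circ)+o(\sqrt k).$$

The gain of cutting off $B'$ is $1+o(1)$ times the square of this sum divided by $N(B')$.

Suppose that $R_s$ is good. By (G.i), the chosen cut has $\sqrt\Gamma\le\lambda+o(1)$. Let $B'$ end where $R_{s+p}$ ends, with $p$ as in (G.ii). Then

$$|Z(B^\circ)|\ge3\lambda\sqrt{(p+1)k},\qquad k\le N(B')\le(1+o(1))(p+1)k.$$

This is an admissible cut in the same direction with $\sqrt\Gamma\ge3\lambda-o(1)$, a contradiction. The claim follows.

Thus $B$ lies in $2K_0+1$ consecutive slices, the first of which is bad. The nodes $B$ that contain a regular point outside all atypical tubes therefore have total volume at most

$$\frac3u\cdot2d\cdot6\delta\ell^2\cdot(2K_0+1)v=36d(2K_0+1)\delta.$$

Since $\delta$ is arbitrary, the proposition follows. □

A *run* is a sequence of consecutive nodes that contain a given regular point and have volumes in $[8v,Dv]$. A step of a run is *shrinking* if it multiplies the volume by at most $1-c_0$.

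A quantity is *negligible* if it is $O(\ell^Ck^{-1/2})$ for some $C$. By (F.ii), it then tends to zero. A node $A$ is *$T$-flat* if $m_{A,T}$ has negligible oscillation on the corresponding sides of $A$. This property survives cuts in directions belonging to $T$.

LEMMA 4. *Let $q\in\{1,2\}$ and $\#T\ge q$. There are a constant $W$ and a rule that prescribes at most $W$ successive candidate sets with the following properties. Each set is a $q$-element subset of $T$ and depends only on the directions of the preceding cuts. If the candidate sets along a run follow the rule and no step is shrinking, then the last node is $T$-flat.*

PROOF. Two facts hold at a nonshrinking step from $A$. First, by (2.5), $A$ is $\{j\}$-flat for every $j\in M(A)$. Second, the interval removed makes up between $1/(2D)$ and $1/2$ of the side being cut.

The first fact settles the case $\#T=1$. For larger $T$ we use induction. All cuts will be in directions in $T$, so the function $m_{A,T}$ does not change. For $i\in T$, write it as $\psi(y,t)$, where $t=x_i$ and $y$ collects the other coordinates in $T$.

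An *$i$-probe* consists of a $(T\setminus\{i\})$-flat node, one cut in direction $i$, and then cuts in other directions (possibly none) that lead to another $(T\setminus\{i\})$-flat node. Let $I$ be the $i$th side before the cut and $E$ the interval removed. For $y,y'$ in the sides of the last node, the function

$$\varphi(t)=\psi(y,t)-\psi(y',t)$$

has negligible averages over $I$ and over $I\setminus E$. Since $|E|\ge|I|/(2D)$, its average over $E$ is negligible as well. So $\varphi$ is negligible at some point of $E$.

Choose $r$ for Lemma 2, large enough for all these finitely many analytic families $\varphi$. Suppose that a bounded number of steps contains $2r$ $i$-probes. The removed intervals are disjoint, and each makes up at least a fraction $c/D$ of the initial $i$th side. Using every second interval, we get $r$ points of relative separation $c/D$ at which $\varphi$ is negligible.

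By Lemma 2, $\varphi$ is negligible on the whole $i$th side, uniformly over $y,y'$ in the current node $A$. Thus $\psi(y,t)-m_{A,\{i\}}(t)$ is negligible on $A$. One more step, with a candidate set containing $i$, shows that $A$ is $\{i\}$-flat and hence $T$-flat.

It remains to produce probes. Fix distinct $i,j\in T$. It suffices to give a bounded procedure that yields either an $i$-probe or a $j$-probe, since $4r$ repetitions then give $2r$ probes of one kind.

If $\#T=q=2$, use the candidate set $T$ twice. Both nodes are $\{i\}$-flat and $\{j\}$-flat, so the first step is a probe.

If $\#T>q$, first apply the rule for $T\setminus\{j\}$. Then start the rule for $T\setminus\{i\}$. There are two cases.

- A cut in direction $j$ occurs. Stop after that cut and apply the rule for $T\setminus\{j\}$ again. This completes a $j$-probe.
- No such cut occurs. The node reached is then flat for both $T\setminus\{i\}$ and $T\setminus\{j\}$. Take one step with a candidate set contained in $\{i,j\}$, and then apply the rule for $T$ minus the direction just cut. This completes a probe. □

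PROOF OF THEOREM 1. Choose $q\in\{1,2\}$ with $\mathbb P\{\#M=q\}>0$. Each $q$-element set then has the same probability $\pi>0$. Let $W$ serve for all $T$ in Lemma 4.

Fix $\eta\in(0,1)$. We show that, with probability at least $1-2\eta-o(1)$, the oscillation of $m$ on the leaf containing $X$ is at most $\eta$.

For a node $A$, let $S$ be the set of directions in which its side has length at least $\eta_1$. Choose $\eta_1>0$ so small that always $|m-m_{A,S}|\le\eta/4$ on $A$, and $C_1\omega_i(A)\le\eta/4$ for $i\notin S$. A shrinking step is *useful* if the side being cut has length at least $2^{-W}\eta_1$. Any path has at most $P_0$ useful steps, where $P_0$ does not depend on $n$.

Consider a block of $W$ steps of a run, starting at $A$. We prescribe its candidate sets as follows.

- If $\#S\ge q$, follow the rule for $S$. Then either a useful step occurs, or the run reaches an $S$-flat node. On that node $m$ oscillates by at most $\eta/2+o(1)\le\eta$.
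- If $S=\{j\}$ and $q=2$, prescribe one set containing $j$. If $m$ oscillates by more than $\eta$ on $A$, then $\omega_j(A)>\eta/2$. By (2.4) the cut is in direction $j$, and by (2.5) the step is useful.
- If $S$ is empty, the oscillation is already at most $\eta$, and nothing is prescribed.

Given the data, $X$ and the earlier candidate sets, the prescription is followed with probability at least $\pi^W$. Choose $K'$ so that a binomial variable with parameters $K'$ and $\pi^W$ exceeds $P_0$ with probability at least $1-\eta$. Put

$$K=WK',\qquad K_0=\lceil8(K/\eta)^K\rceil.$$

Let $A^*$ be the first node on the path of $X$ with volume at most $Dv$; it may be the root. By Lemma 1, Proposition 1 and $v\to0$, with probability tending to one $X$ is regular and $|A^*|>K_0v$.

Given the tree and the current node, $X$ enters a child of relative volume less than $\eta/K$ with probability at most $\eta/K$. So, outside an event of probability $\eta+o(1)$, the $K$ steps after $A^*$ form a run.

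Outside a further event of probability $\eta$, more than $P_0$ of its $K'$ blocks follow their prescription. These blocks cannot all contain a useful step. So one of them reaches a node on which $m$ oscillates by at most $\eta$, and the same is then true of the leaf.

Together with (2.2), this shows that $m_n(X)-m(X)\to0$ in probability. When $X$ is regular, $m_n(X)$ is bounded by a constant. Otherwise $|m_n(X)|\le\max_t|Y_t|$. By the Cauchy–Schwarz inequality, this case contributes $O(\log^2n\cdot\log^{-5}n)$ to the mean squared error. □

**3. Proofs of Theorems 2 and 3.** Write $\langle\cdot,\cdot\rangle$ for the inner product of $L_2([0,1]^d)$. The quantity $\mathbb E\langle m-\bar m_n,g\rangle$ equals the same expectation for one tree. In each proof we bound it below for a fixed $g$, and the conclusion follows from the Cauchy–Schwarz inequality.

We work on the event in Lemma 1(b), whose complement contributes $o(1)$. In both theorems $k\ge n^{1/2}$. Thus (2.2) and (2.3) hold for all admissible cuts, with $\log n$ in place of $\ell$.

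PROOF OF THEOREM 2. Let $g(x)=(x_{d-1}-1/2)(x_d-1/2)$. Consider an internal node whose last two sides are still $[0,1]$.

A cut in one of the last two directions has $\mu(B)=\mu(B')$, so its gain is $O(\log n)$. Every candidate set also contains a direction $i\le d-2$. The cut at the sample median in that direction is admissible. For this cut, $|\mu(B)-\mu(B')|$ is half the $i$th side, which is at least $v/2$. Its gain is therefore at least $ckv^2-C\log n$, which is of larger order than $\log n$.

Hence the last two directions are never cut, and $\langle m_n,g\rangle=0$. On the other hand, $\langle m,g\rangle=\|g\|_2^2=1/144$. □

Corollary 1 follows from Theorems 1 and 2.

The next construction uses fine oscillations to attract the cuts, in the spirit of the striped counterexamples for greedy trees in [6], Chapter 20, and [1].

PROOF OF THEOREM 3. Denote the coordinates by $(x,y,z)$. Let $b$ and $\chi$ be nonzero, nonnegative $C^\infty$ functions supported in $(0,1)$ and $(1/4,3/4)$, respectively. With $\{\cdot\}$ the fractional part, put

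$$b_l(x)=b(l^2\{2^lx\}),\qquad w(t)=F^{-1}\frac{d}{dt}\big(\chi(t)\sin Ft\big),\qquad g=w(y)w(z),$$

$$m=x+g+\sum_{l\ge l_0}e^{-l^2}b_l(x)\big(\cos(2\pi4^ly)+\cos(2\pi4^lz)\big).$$

This is a $C^\infty$ function. We choose the large constants $l_0\ge4$ and $F$ later.

Uniformly in large $F$ and $l_0$, the functions $m$ and $g$ are bounded and $\langle m,g\rangle=\|g\|_2^2\ge c$. Also $\int_0^1w=0$, and $|\int_Jw|\le C/F$ for every interval $J$.

Let $L\ge32$ be another constant. Call a node *intact* if its $y$- and $z$-sides contain $[1/4,3/4]$. In an intact node, $g$ contributes nothing to the one-dimensional marginals of $m$. Let $A$ be intact with $|A|\ge Lv$, and let $I$ be its $x$-side.

*Cuts in direction $x$.* For large $l_0$, the $x$-marginal has slope between $1/2$ and $3/2$. Moreover $n|A||I|^2=n^{1-o(1)}$. By (2.3), each child of the chosen cut has relative volume at least $c_1>0$.

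*Cuts in direction $y$ (or, in the same way, $z$).* Call $x$ *remote* if, for every $l\ge l_0$, its distance from the support of $b_l$ is at least $l^{-2}2^{-l}$. The other points have measure at most $3\sum_{l\ge l_0}l^{-2}$.

Suppose that $I$ contains a remote point. If $I$ meets the support of $b_l$, then $|I|\ge l^{-2}2^{-l}\ge4^{-l}$. So the $y$-marginal is a constant plus the derivative of a periodic function $\Phi$ whose period is at most

$$P=|I|\wedge4^{-l_0}.$$

Let $\Theta$ be the oscillation of $\Phi$. For some $l=O(\log(n/k))$, the interval $I$ contains a full period of $b_l$. The corresponding Fourier coefficient gives $\Theta\ge cl^{-2}4^{-l}e^{-l^2}=n^{-o(1)}$.

If the $y$-side is $(a,a']$, the square of the main term in (2.3) for a cut at $t$ is

$$\frac{n|A|\,G(t)^2}{(t-a)(a'-t)},\qquad\text{where}\quad G(t)=\Phi(t)-\Phi(a)-\frac{t-a}{a'-a}\big(\Phi(a')-\Phi(a)\big).$$

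We always have $|G|\le2\Theta$. Put $\delta=2v/|A|$. Some $t\in[a+\delta,a+\delta+P]$ has $|\Phi(t)-\Phi(a)|\ge\Theta/2$, and hence $|G(t)|\ge\Theta/4$. The cut at this $t$ is admissible. Since $n|A|\Theta^2=n^{1-o(1)}$, the error term in (2.3) is immaterial. So the chosen cut lies within $C(\delta+P)$ of an end of the side.

Now follow the path of $X$ until a node has volume less than $Lv$ or is not intact. Each step is in direction $x$ with probability $1/3$, and such a step multiplies both $|A|$ and $|I|$ by at most $1-c_1$. The expected number of steps spent in any dyadic range of $|A|$, or of $|I|$, is therefore bounded. Hence the sum of $\delta+P$ along the path has expectation at most

$$C(L^{-1}+l_04^{-l_0}).$$

Fix $\rho\in(0,1/4)$. Choose $L$ and $l_0$ large, independently of $F$, and apply Markov's inequality. With probability at least $1-\rho$, the first coordinate of $X$ is remote and the slabs cut off at the $y$- and $z$-faces have total thickness less than $\rho$.

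If in addition the last two coordinates of $X$ lie in $[\rho,1-\rho]$, then $X$ is in none of these slabs. It then reaches an intact node of volume less than $Lv$. Its leaf has volume at least $v/2$, so the $y$- and $z$-sides of the leaf have length at least $1/(4L)$.

Let $\Pi$ denote averaging over the leaves. We have shown that $|\Pi g(X)|\le C(L/F)^2$ with probability at least $1-5\rho-o(1)$. Since $\sup|m_n-\Pi m|\to0$ and $\langle\Pi m,g\rangle=\langle m,\Pi g\rangle$,

$$\limsup_n|\mathbb E\langle m_n,g\rangle|\le C\big(\rho+(L/F)^2\big).$$

Choose $\rho$ small, then $L$ and $l_0$ as above, and finally $F$ large. The right-hand side is then less than $\langle m,g\rangle/2$. □
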